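\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{rmk}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}

\title{Trigonal curves and triple planes without normal models in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a very general trigonal curve of genus at least $70$ is not covered by any smooth plane curve. The proof combines the instability of Lazarsfeld--Mukai bundles on $\PP^2$ with a deformation that moves one branch point at a time. It follows that all complex surfaces with degree of irrationality $k$ are birational to normal surfaces in $\PP^3$ if and only if $k\le 2$.
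\end{abstract}

\section{Introduction}

In this paper we determine the least gonality of a curve that is not covered by a smooth plane curve. We also determine the least degree of irrationality of a surface that is not birational to a normal surface in $\PP^3$. Both numbers are equal to $3$. We work over $\CC$.

A general projection realizes any surface birationally in $\PP^3$, usually with a double curve. It was a long-standing question whether one can always find a \emph{normal model}, that is, a birational model in $\PP^3$ with isolated singularities; see \cite{Pol} and \cite[Problem 10]{CDFP}. The general plane section of such a model is smooth. This leads to a companion question, asked in \cite{MO}: is every curve covered by a smooth plane curve?

Chen, Lazarsfeld and Moretti constructed normal models for some abelian surfaces in \cite{CLM1}, and then answered both questions in the negative in \cite{CLM2}. They bound from below the degree of a map between smooth plane curves; when the target is a cubic, the bound follows from work of Smith and Vogt \cite{SV}. They deduce that a sufficiently ramified double cover of a smooth plane curve of positive genus, for instance a bielliptic curve of genus at least $10$, is not covered by a smooth plane curve. Their paper also contains examples among complete intersections of quadrics, one of them due to Ottem.

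Recall that the degree of irrationality $\irr(X)$ of a surface is the least degree of a dominant rational map $X\dashrightarrow\PP^2$. The examples of \cite{CLM2} have gonality, or degree of irrationality, at least $4$. For hyperelliptic curves and double planes both questions have an elementary positive answer, which we recall in Section 4. Our main result decides the remaining case.

\begin{theorem}\label{main}
A very general trigonal curve of genus $g\ge 70$ admits no non-constant morphism from a smooth plane curve.
\end{theorem}

Together with an easier construction in higher gonality, this gives the following.

\begin{theorem}\label{gonality}
There is a curve of gonality $k$ that is not covered by any smooth plane curve if and only if $k\ge 3$.
\end{theorem}

\begin{corollary}\label{surfaces}
Every surface $X$ with $\irr(X)\le 2$ has a normal model in $\PP^3$. For every $k\ge3$ and every $\kappa\in\{-\infty,1,2\}$ there is a smooth projective surface $X$ of Kodaira dimension $\kappa$, with $\irr(X)=k$, that has no normal model in $\PP^3$.
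\end{corollary}

Let us explain why trigonal curves need a different argument. Let $f\colon C\to D$ be a covering of degree $n$, where $C$ is a smooth plane curve of degree $d$ and $D$ has genus $g$. A rational function of degree less than $d^2/4$ on $C$ is a quotient of two forms of degree less than $d/2$. The method of \cite{CLM2} applies this to functions that generate $\CC(D)$, and bounds their degrees on $C$ by the Riemann--Hurwitz formula.

Now suppose that $\lambda\colon D\to\PP^1$ has degree $3$. By Castelnuovo's inequality, every function outside $\CC(\lambda)$ has degree at least $(g+2)/2$. If $f$ is unramified and $d\ge g+2$, the pull-back of such a function has degree at least $d^2/4$, and the method does not apply.

This situation does occur. For a prime $p\ge7$, the trigonal curve $y^p=x(1-x)^2$ has genus $(p-1)/2$, and the Fermat curve of degree $p$ is an unramified covering of it. So Theorem \ref{main} is false for special trigonal curves of arbitrarily large genus.

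The bound $70$ is what our estimates give, and we do not expect it to be optimal. We prove no non-existence result in Kodaira dimension $0$, and so we do not settle the question on $K3$ and abelian surfaces raised in \cite[Remark 2.4]{CLM2}.

\medskip
\textbf{Plan of the paper.} In Section 2 we show that a covering of a general trigonal curve by a smooth plane curve has large degree, hence little ramification. In Section 3 we assume that such coverings dominate the Hurwitz space. Moving a single branch point then produces a rational function of small degree on $C$, which extends to $\PP^2$. Its poles include points where $C$ is tangent to a member of the plane pencil that extends $\lambda\circ f$. B\'ezout's theorem bounds the number of these points, and the bound contradicts Section 2. In Section 4 we deduce Theorem \ref{gonality} and Corollary \ref{surfaces}.

\section{A lower bound for the degree of a covering}

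In this section and the next, $C\subset\PP^2$ is a smooth curve of degree $d$, and $f\colon C\to D$ is a morphism of degree $n\ge1$ onto a smooth curve of genus $g\ge2$. We denote its ramification divisor by $R$, so that
\begin{equation}\label{RH}
(2g-2)n+\deg R=d(d-3).
\end{equation}
Our aim here is the following estimate.

\begin{proposition}\label{lower}
Assume that $g\ge70$, and that $\CC(D)$ is generated by a function $\lambda$ of degree $3$ and a function of degree $l\le (g+3)/2$. Then $\lambda\circ f=P_1/P_0$ for coprime forms $P_0,P_1$ of some degree $t$, and
\[
t(d-t)\le 3n,\qquad t<0.023\,d,\qquad (2g-3)n>0.824\,d^2 .
\]
\end{proposition}

A general trigonal curve has such a pair of generators, by Maroni's description \cite{Mar}. For even $g$ it has bidegree $(3,(g+2)/2)$ in $\PP^1\times\PP^1$. For odd $g$ it has a plane model of degree $(g+5)/2$ with a point of multiplicity $(g-1)/2$. In that case we take the projections from this point and from a smooth point of the model.

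\subsection{Extending functions to the plane}

The next lemma is a standard application of Lazarsfeld's vector bundle method \cite{Laz}. It is \cite[Lemma 1.1]{CLM2}, and we recall the proof.

\begin{lemma}\label{extend}
Let $u$ be a non-constant rational function on $C$ of degree $m<d^2/4$. Then $u$ is the restriction of $Q_1/Q_0$, where $Q_0,Q_1$ are coprime forms of some degree $j$ with
\[
0<j<d/2,\qquad j(d-j)\le m .
\]
\end{lemma}

\begin{proof}
Let $A$ be the line bundle of the polar divisor of $u$. It is generated by the sections $1$ and $u$, so we have an exact sequence
\[
0\longrightarrow F\longrightarrow \OO_{\PP^2}^{\oplus 2}\longrightarrow A\longrightarrow 0 .
\]
Here $F$, the dual of the Lazarsfeld--Mukai bundle, is locally free of rank $2$, with $c_1(F)=-d$, $c_2(F)=m$ and $H^0(F)=0$.

Since $c_1(F)^2>4c_2(F)$, the bundle $F$ is unstable by Bogomolov's theorem \cite{Bog}. It therefore has a saturated subsheaf $\OO_{\PP^2}(-j)$ with $j<d/2$, and the quotient is $\mathcal I_\xi(j-d)$ for a finite scheme $\xi$. Hence $m=j(d-j)+\operatorname{length}(\xi)$. Moreover $j>0$ because $H^0(F)=0$.

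The composition $\OO_{\PP^2}(-j)\to\OO_{\PP^2}^{\oplus2}$ is a non-zero pair of forms $(Q_1,-Q_0)$ with $Q_1=uQ_0$ on $C$. As $j<d$, neither form vanishes identically on $C$. A common factor could be cancelled from this relation, which would contradict saturation.
\end{proof}

We will often use that $s\mapsto s(d-s)$ is increasing on $[0,d/2]$.

\begin{lemma}\label{two}
Let $\alpha,\beta$ generate $\CC(D)$. Suppose that $\alpha\circ f=P_1/P_0$ and $\beta\circ f=Y_1/Y_0$, for pairs of coprime forms of degrees $t$ and $t'$ respectively. Then $n\le tt'$.
\end{lemma}

\begin{proof}
Consider the map $\Psi=(P_1/P_0,\,Y_1/Y_0)\colon\PP^2\dashrightarrow\PP^1\times\PP^1$. The closure of its image contains a curve birational to $D$. Since $\PP^2$ dominates no curve of positive genus, $\Psi$ is dominant, so it contracts only finitely many curves.

For a general point $q\in D$, the fibre $f^{-1}(q)$ consists of $n$ distinct points. They lie on both curves $P_1=\alpha(q)P_0$ and $Y_1=\beta(q)Y_0$. A common component of these curves would be contracted to $(\alpha(q),\beta(q))$, so there is none. B\'ezout's theorem gives the claim.
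\end{proof}

\subsection{The estimates}

\begin{proof}[Proof of Proposition \ref{lower}]
By \eqref{RH} we have $3n<d^2/46$. So Lemma \ref{extend} gives $P_0,P_1$ with $t<d/2$ and $t(d-t)\le3n$. Since $0.023\cdot0.977>1/46$, we get $t<0.023\,d$.

We claim that
\begin{equation}\label{ln}
ln\ \ge\ \frac{(d-t)(2d+t)}{9}.
\end{equation}
The right-hand side is less than $d^2/4$, so we may assume $ln<d^2/4$. Then Lemma \ref{extend} applies to the second generator too. It gives forms of degree $t'<d/2$ with $t'(d-t')\le ln$. By Lemma \ref{two},
\[
t'\ \ge\ \frac nt\ \ge\ \frac{d-t}{3},
\]
and \eqref{ln} follows.

The bound on $t$ gives $(d-t)(2d+t)>1.976\,d^2$. Also $(2g-3)/(g+3)\ge137/73$ for $g\ge70$. Hence
\[
(2g-3)n\ \ge\ \frac{137}{73}\cdot 2ln\ >\ \frac{137}{73}\cdot\frac{2\cdot1.976}{9}\,d^2\ >\ 0.824\,d^2 .\qedhere
\]
\end{proof}

For suitable curves of higher gonality, the same two lemmas already give a contradiction, with no generality assumption. This is in the spirit of the examples in \cite{CLM2}.

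\begin{proposition}\label{quadric}
A smooth curve $D\subset\PP^1\times\PP^1$ of bidegree $(k,l)$, with $k\ge4$ and $l\ge20$, is not covered by any smooth plane curve.
\end{proposition}

\begin{proof}
Suppose that $f\colon C\to D$ exists. We have
\[
2g-2=2kl\Bigl(1-\frac1k-\frac1l\Bigr)\ge \frac75\,kl,
\]
so \eqref{RH} gives $kln<5d^2/7$. The two projections therefore pull back to functions of degrees $kn<d^2/28$ and $ln<5d^2/28$.

By Lemma \ref{extend} they are given by forms of degrees $t,t'<d/2$, with $t(d-t)\le kn$ and $t'(d-t')\le ln$. This forces $t<0.038\,d$ and $t'<0.233\,d$. We multiply the two inequalities and use $n\le tt'$ from Lemma \ref{two}. The result is
\[
0.962\cdot0.767\,d^2<(d-t)(d-t')\le kln<\tfrac57\,d^2 .
\]
This is false, since $0.962\cdot0.767>0.73>5/7$.
\end{proof}

\section{Moving one branch point}

In this section we prove Theorem \ref{main}. Let $\mathcal H$ be the Hurwitz space of simply branched triple covers $\lambda\colon D\to\PP^1$ of genus $g$, with ordered branch values $\lambda_1,\dots,\lambda_{2g+4}\in\CC$. It carries a universal family, and the branch values give an \'etale map $\mathcal H\to\CC^{2g+4}$. Each component of $\mathcal H$ dominates the trigonal locus in $\mathcal M_g$, which is irreducible. See \cite{Ful} for these facts. We write $r_i\in D$ for the ramification point over $\lambda_i$.

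Fix $d$ and $n$. Consider the triples formed by a smooth plane curve $C$ of degree $d$, a point $(D,\lambda)\in\mathcal H$, and a morphism $f\colon C\to D$ of degree $n$. They are parametrized by a relative Hom scheme of finite type. Let $\mathcal B_{d,n}$ be this scheme with its reduced structure.

\subsection{A function of small degree}

Moving one branch value is a classical Schiffer variation of $D$. We differentiate a coordinate of the plane along this deformation.

\begin{lemma}\label{move}
Let $(C,D,\lambda,f)$ be a smooth point of $\mathcal B_{d,n}$ at which $\mathcal B_{d,n}\to\mathcal H$ is a submersion. Then for every $i$ there is a rational function $u_i$ on $C$ such that:
\begin{enumerate}
\item $\deg u_i<d^2-(2g-3)n$;
\item at each point $z\in f^{-1}(r_i)$ the function $u_i$ has a pole of order exactly $2e_z-1$, where $e_z$ is the ramification index of $f$ at $z$.
\end{enumerate}
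\end{lemma}

\begin{proof}
The map $\mathcal B_{d,n}\to\CC^{2g+4}$ is a submersion at the given point. So there is a holomorphic disc $\Delta$ through that point, with coordinate $s$, along which $\lambda_i(s)=\lambda_i+s$ and all other branch values are constant. Over $\Delta$ we have smooth families $\mathcal C\subset\PP^2\times\Delta$ and $\mathcal D$, and finite maps
\[
\mathcal C\xrightarrow{\ \tilde f\ }\mathcal D\xrightarrow{\ (\lambda,s)\ }\PP^1\times\Delta .
\]
The vector field $\partial_s$ on $\PP^1\times\Delta$ lifts to meromorphic vector fields $w$ on $\mathcal D$ and $v$ on $\mathcal C$.

The field $w$ is holomorphic wherever $(\lambda,s)$ is unramified. Near a ramification point $r_k$ there are coordinates $(y,s)$ with $\lambda=\lambda_k(s)+y^2$. In these coordinates
\[
w=\partial_s-\frac{\lambda_k'(s)}{2y}\,\partial_y .
\]
So $w$ is holomorphic near every point of $D\setminus\{r_i\}$, and $w(y)=-1/(2y)$ near $r_i$.

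Let $z\in C$ and put $e=e_z$. Take coordinates $(y,s)$ on $\mathcal D$ centred at $f(z)$, chosen as above if $f(z)=r_i$. Take coordinates $(\zeta,s)$ on $\mathcal C$ centred at $z$ such that $Y=y\circ\tilde f$ satisfies $Y(\zeta,0)=\zeta^e$. Write $v=\partial_s+c\,\partial_\zeta$. The equation $v(Y)=w(y)\circ\tilde f$ gives
\[
c(\zeta,0)=\frac{w(y)\circ f-\partial_sY(\zeta,0)}{e\,\zeta^{e-1}} .
\]
Thus $c|_C$ has a pole of order at most $e-1$ at $z$ if $f(z)\neq r_i$. It has a pole of order exactly $2e-1$ if $f(z)=r_i$.

Choose general linear forms $X_0,X_1$ on $\PP^2$ and put $x=X_1/X_0$. The line $X_0=0$ avoids $R$ and $f^{-1}(r_i)$, and $dx|_C$ does not vanish on $f^{-1}(r_i)$. Define
\[
u_i=v(x)|_C .
\]
This is a meromorphic, hence rational, function on $C$. Locally it equals $\partial_sx+c\,\partial_\zeta x$, which proves (2).

Near the points of $C$ where $X_0=0$, the field $v$ is holomorphic. There the poles of $u_i$ are bounded by twice the divisor $H$ of $X_0$ on $C$. Altogether, the polar divisor of $u_i$ is at most $R+f^*r_i+2H$. By \eqref{RH}, this divisor has degree $d^2-d-(2g-3)n$, which proves (1).
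\end{proof}

\subsection{Counting tangencies}

Suppose now that $\lambda\circ f=P_1/P_0$, where $P_0,P_1$ are coprime forms of degree $t<d/2$. The coefficients of
\[
\eta=P_0\,dP_1-P_1\,dP_0
\]
are three forms of degree $2t-1<d$. They are not all zero, because $P_1/P_0$ is not constant. Let $\Sigma\subset C$ be the set of their common zeros on $C$. By B\'ezout's theorem,
\begin{equation}\label{sigma}
\#\Sigma\le(2t-1)d .
\end{equation}

\begin{lemma}\label{bezout}
Let $u=Q_1/Q_0$, where $Q_0,Q_1$ are coprime forms of degree $j<d$. Suppose that $u|_C$ has a pole of order $2e_z-1$ at every $z\in f^{-1}(r_i)$. Then $f^{-1}(r_i)\setminus\Sigma$ has at most $tj$ points.
\end{lemma}

\begin{proof}
Put $P=P_1-\lambda_iP_0$, so that $\eta=P_0\,dP-P\,dP_0$. Let $z\in f^{-1}(r_i)\setminus\Sigma$. The function $P/P_0$ on $C$ vanishes to order $2e_z$ at $z$, so $P(z)=0$. Since $\eta$ does not vanish at $z$, we have $P_0(z)\ne0$ and $dP(z)\neq0$.

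It follows that exactly one irreducible factor $G$ of $P$ vanishes at $z$, and that $P/G$ does not vanish there. Hence $G|_C$ vanishes to order $2e_z$ at $z$. There are two cases.
\begin{itemize}
\item $G$ does not divide $Q_0$. Since $z$ is a pole of $u|_C$, it lies in the finite set $\{G=Q_0=0\}$.
\item $G$ divides $Q_0$. Then $Q_0|_C$ vanishes to order at least $2e_z$ at $z$. The pole has order only $2e_z-1$, so $Q_1(z)=0$. Thus $z$ lies in $\{G=Q_1=0\}$, which is finite because $Q_0$ and $Q_1$ are coprime.
\end{itemize}
Which case holds depends only on $G$. So each irreducible factor $G$ of $P$ accounts for at most $j\deg G$ points. The degrees of the distinct factors add up to at most $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to show that no $\mathcal B_{d,n}$ dominates a component of $\mathcal H$. Indeed, the image of $\mathcal B_{d,n}$ in $\mathcal H$ is constructible and is a union of fibres of $\mathcal H\to\mathcal M_g$. Its image in the trigonal locus is then not dense, and there are only countably many pairs $(d,n)$.

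Suppose that some $\mathcal B_{d,n}$ does dominate a component. By generic smoothness it has a point $(C,D,\lambda,f)$ as in Lemma \ref{move}, and we may take $(D,\lambda)$ general. Proposition \ref{lower} then gives $\lambda\circ f=P_1/P_0$, with
\begin{equation}\label{data}
t<0.023\,d,\qquad t\le\frac{3n}{d-t}<\frac{3n}{0.977\,d},\qquad (2g-3)n>0.824\,d^2 .
\end{equation}
In particular $\deg R<0.176\,d^2$ by \eqref{RH}. The functions $u_i$ of Lemma \ref{move} also have degree less than $0.176\,d^2$.

By Lemma \ref{extend}, each $u_i$ is a quotient of coprime forms of some degree $j_i<d/2$ with $j_i(d-j_i)<0.176\,d^2$. Since $0.228\cdot0.772>0.176$, we have $j_i<0.228\,d$. Lemma \ref{bezout} and \eqref{data} now give
\[
\#\bigl(f^{-1}(r_i)\setminus\Sigma\bigr)\le tj_i<\frac{3\cdot0.228}{0.977}\,n<0.71\,n
\]
for every $i$.

On the other hand, the $2g+4$ disjoint fibres $f^{-1}(r_i)$ together contain at least $(2g+4)n-\deg R$ points. Comparing the two counts and using \eqref{sigma}, we obtain
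\[
0.29\,(2g+4)n<\deg R+\#\Sigma<0.176\,d^2+0.046\,d^2=0.222\,d^2 .
\]
By \eqref{data}, the left-hand side exceeds $0.29\cdot0.824\,d^2>0.238\,d^2$. This contradiction proves the theorem.
\end{proof}

\begin{rmk}
The schemes $\mathcal B_{d,n}$ and their maps to $\CC^{2g+4}$ are defined over $\overline{\mathbb Q}$. So the conclusion of Theorem \ref{main} holds for every simply branched triple cover of $\PP^1$ of genus at least $70$ whose branch values are algebraically independent over $\mathbb Q$.
\end{rmk}

\section{Gonality, degree of irrationality and normal models}

We now combine the two obstructions above with the elementary constructions available in degree two.

\begin{proof}[Proof of Theorem \ref{gonality}]
A curve of genus $g$ and gonality at most $2$ has an equation $y^2=F(x_0,x_1)$, where $F$ is a squarefree form of degree $2g+2$. The smooth plane curve $x_2^{2g+2}=F(x_0,x_1)$ covers it, by setting $y=x_2^{g+1}$.

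The case $k=3$ is Theorem \ref{main}. For $k\ge4$, take a smooth curve $D\subset\PP^1\times\PP^1$ of bidegree $(k,l)$ with $l\ge\max\{k,20\}$. By Proposition \ref{quadric} it is not covered by a smooth plane curve. Its canonical bundle is $\OO_D(k-2,l-2)$, whose sections separate any $k-1$ distinct points. By Riemann--Roch, $D$ has no function of degree less than $k$, so $\gon(D)=k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{surfaces}]
For the first statement we use a well-known substitution; compare the treatment of cyclic covers in \cite{CLM1}. A surface $X$ with $\irr(X)\le2$ is birational to a double plane $y^2=F(x_0,x_1,x_2)$, where $F$ is squarefree of degree $2m\ge2$. Choose a non-zero form $G(x_0,x_1,x_2)$ of degree $m-1$ that vanishes at no singular point of the curve $F=0$. Then $X$ is birational to
\[
S=\{G^2x_3^2=F\}\subset\PP^3
\]
by means of $y=Gx_3$.

Consider a singular point of $S$ other than $[0:0:0:1]$. The derivative in $x_3$ gives $Gx_3=0$. The other three derivatives then show that $[x_0:x_1:x_2]$ is a singular point of $F=0$. Hence $G\neq0$ there, and $x_3=0$. So $S$ has finitely many singular points, and it is normal.

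For the second statement, let $D$ be a curve of gonality $k\ge3$ given by Theorem \ref{gonality}, and fix a map $D\to\PP^1$ of degree $k$. Let $Y\to\PP^1$ be the fibration obtained by blowing up the base points of a general pencil of plane curves of degree $e$. The fibre product $Y\times_{\PP^1}D$ is irreducible. Let $X$ be a smooth projective model of it.

The surface $X$ is fibred over $D$, which has genus at least $2$, in curves of genus $(e-1)(e-2)/2$. Its Kodaira dimension is therefore $-\infty$, $1$ and $2$ for $e=1$, $3$ and $4$ respectively. By construction $\irr(X)\le k$. A variety that dominates a curve has degree of irrationality at least the gonality of that curve, by a result of Heinzer and Moh (see the introduction of \cite{CM}). Hence $\irr(X)=k$.

Finally we argue as in \cite[Corollary B]{CLM2}. Suppose that $X$ is birational to a normal surface $S\subset\PP^3$. A general plane section of $S$ is a smooth plane curve through two general points of $S$. The dominant map $S\dashrightarrow D$ is therefore non-constant on it, contrary to the choice of $D$.
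\end{proof}

\begin{thebibliography}{99}

\bibitem{MO} aglearner, \emph{Complex curves covered by smooth plane curves}, MathOverflow, question 118224 (2013).

\bibitem{Bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem{CLM1} N. Chen, R. Lazarsfeld and F. Moretti, \emph{Some normal abelian surfaces in $\mathbf P^3$}, arXiv:2611.09613.

\bibitem{CLM2} N. Chen, R. Lazarsfeld and F. Moretti, \emph{Surfaces without normal models in $\mathbf P^3$}, arXiv:2612.45570.

\bibitem{CM} N. Chen and O. Martin, \emph{A primer on measures of irrationality}, arXiv:2509.03783.

\bibitem{CDFP} C. Ciliberto, Th. Dedieu, F. Flamini and R. Pardini (eds.), \emph{Open problems}, Boll. Unione Mat. Ital. \textbf{11} (2018), 5--11.

\bibitem{Ful} W. Fulton, \emph{Hurwitz schemes and irreducibility of moduli of algebraic curves}, Ann. of Math. \textbf{90} (1969), 542--575.

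\bibitem{Laz} R. Lazarsfeld, \emph{Lectures on linear series}, in Complex Algebraic Geometry, IAS/Park City Math. Ser. \textbf{3}, Amer. Math. Soc., 1997, 161--219.

\bibitem{Mar} A. Maroni, \emph{Le serie lineari speciali sulle curve trigonali}, Ann. Mat. Pura Appl. (4) \textbf{25} (1946).

\bibitem{Pol} F. Polizzi, \emph{Surfaces in $\mathbf P^3$ with isolated singularities}, MathOverflow, question 32938 (2010).

\bibitem{SV} G. Smith and I. Vogt, \emph{Low degree points on curves}, Int. Math. Res. Not. (2022), 422--445.

\end{thebibliography}

\end{document}
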